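\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{On the possible numbers of entries in a set of maximal orthogonal partial Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that, for large $n$, a maximal pair of orthogonal partial Latin squares of order $n$ with $F$ filled cells exists if and only if $\lceil n^2/3\rceil\le F\le n^2$ and $F\ne\lceil n^2/3\rceil+1,\ n^2-1$. The corresponding problem for $k\ge2$ squares is solved up to one constant, which is at most $2k+1$. For every $k$ we prove that the minimum systems have the form conjectured by Donovan, Grannell and Yaz{\i}c{\i}. We also show that a system with $n^2/(k+1)+t$ filled cells has all but $O(t)$ of them in $k+1$ diagonal subarrays, and we give an exact structure theorem for $t\le(2-\varepsilon)n/(k+1)$. The constant 2 is best possible.
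\end{abstract}

\section{Introduction}\label{sec:intro}
This paper strengthens a theorem of Donovan, Grannell and Yaz{\i}c{\i} \cite{DGY1} and settles the conjecture left open in their subsequent paper \cite{DGY2}.

We begin with the definitions. Throughout, $k\ge1$ is fixed, $[n]=\{1,\ldots,n\}$, and
\[p=k+1,\qquad r=k+2,\qquad s=n/p.\]
Take disjoint sets $V_1,\ldots,V_r$, called \emph{groups}, each having $n$ \emph{points}. These represent the rows, the columns and the $k$ entry sets of an array. A \emph{block} consists of one point from each group, and represents a filled cell with its entries. A set of $k$ \emph{orthogonal partial Latin squares} of order $n$, or $k$-OPLS($n$), is a collection of blocks, any two of which share at most one point. We write $F$ for the number of blocks. If $F=n^2$ we have $k$ mutually orthogonal Latin squares, denoted by $k$-OLS($n$), or equivalently a transversal design TD$(r,n)$. These exist for all large $n$ \cite{CES}. A $k$-OPLS($n$) to which no block can be added is \emph{maximal}, and is denoted by $k$-MOPLS($n$).

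Two points are \emph{adjacent}, and form an \emph{edge}, if some block contains both. A set of points is \emph{independent} if its members lie in distinct groups and no two are adjacent. Thus maximality says that there is no independent set of $r$ points. A set is \emph{complete} if any two of its points from different groups are adjacent.

Call a $k$-OPLS($n$) \emph{split} if its points can be partitioned into $p$ complete sets $B_1,\ldots,B_p$, the \emph{classes}, where $B_j$ has the same number $a_j$ of points in every group. We call $a_j$ the \emph{order} of $B_j$. A split array is maximal, because among any $r$ points there are two from one class. The simplest examples are the \emph{diagonal} arrays, which consist of a $k$-OLS($a_j$) on each class and nothing else. Let $\mu_1\le\cdots\le\mu_p$ be the integers with sum $n$ that differ by at most 1, and put
\[S_k(n)=\mu_1^2+\cdots+\mu_p^2.\]
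This is the least sum of squares of $p$ integers with sum $n$, and only the $\mu_j$ attain it. In particular $S_2(n)=\lceil n^2/3\rceil$. A split array need not be diagonal, as Figure \ref{fig:30} shows.

\begin{figure}[ht]
\[\begin{array}{|ccccccccc|}\hline
47&22&33&18&71&-&-&-&-\\ 23&31&12&-&-&-&-&-&-\\ 32&13&21&-&-&-&-&-&-\\
11&-&-&44&55&66&-&-&-\\ -&-&-&56&64&45&-&-&-\\ -&-&-&65&46&54&-&-&-\\
-&-&-&-&-&-&77&88&99\\ -&-&-&-&-&-&89&97&78\\ -&-&-&-&-&-&98&79&87\\ \hline
\end{array}\]
\caption{A split 2-MOPLS(9) with 30 filled cells.\label{fig:30}}
\end{figure}

Horak and Rosa \cite{HR} proved that $F\ge n^2/2$ for a single maximal square, and they found most of the values of $F$ that occur. The main theorem of \cite{DGY1} is that $F\ge n^2/3$ for a 2-MOPLS($n$), and that paper also shows that the minimum arrays are diagonal when $n\ge21$. In \cite{DGY2} this is extended to $k=3$ with $n\ge44$, and to $k\ge4$ under an additional balance condition. It is conjectured there that, for every $k$ and all large $n$, the minimum is $S_k(n)$ and is attained only by diagonal arrays.

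The lower bound has an older history in coding theory. A $k$-MOPLS($n$) is an $n$-ary code of length $k+2$ with minimum distance at least $k+1$ and covering radius at most $k$. Rodemich \cite{Rod} proved that the covering condition alone forces $F\ge n^2/(k+1)$. Haas, Quistorff and Schlage-Puchta \cite{HQS} gave another proof, using transversals of partition matrices (see also \cite{HHS}). Lemma \ref{lem:greedy} below is a version of their argument, and we claim no novelty for it.

Our concern is with what happens at and above the bound. We characterise equality for every $k$, describe the arrays that are close to the minimum, and use that description to find which values of $F$ occur. The description is obtained by the stability method of Erd\H{o}s and Simonovits \cite{Sim}. Its two parts are analogous to refinements of Tur\'an's theorem due to F\"uredi \cite{Fur} and Brouwer \cite{Bro}.

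For the constructions we adapt a method of Wilson \cite{Wil}, and we use the following special case of a theorem of Barber, K\"uhn, Lo, Osthus and Taylor \cite[Theorem 1.2]{BKLOT}, which incorporates work of Montgomery \cite{Mon}. An $r$-partite graph is \emph{divisible} if each vertex has equally many neighbours in all parts other than its own.

\begin{theorem}[\cite{BKLOT}]\label{th:dec}
Let $r\ge4$ and let $L$ be a fixed divisible $r$-partite graph. For all large $a$, the graph obtained from $K_{r\times a}$ by deleting the edges of a copy of $L$ (with its parts in the corresponding parts) decomposes into copies of $K_r$.
\end{theorem}

We need two more pieces of notation. The \emph{frequency} $f(v)$ of a point $v$ is the number of blocks containing it, and $N_i(v)$ is the set of its neighbours in $V_i$. So $|N_i(v)|=f(v)$ whenever $v\notin V_i$, and the frequencies in each group sum to $F$.

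\section{The main results}
We will establish the following three theorems. The first proves the conjecture of \cite{DGY2}.

\begin{theorem}\label{th:min}
Suppose that $n\ge k+1$ and that $M$ is a $k$-MOPLS($n$) with $F$ filled cells. Then $F\ge S_k(n)$, with equality if and only if $M$ is diagonal with classes of orders $\mu_1,\ldots,\mu_p$.
\end{theorem}

\begin{theorem}\label{th:stab}
Suppose that $M$ is a $k$-MOPLS($n$) with $F=n^2/p+t$ filled cells.
\begin{enumerate}
\item[(i)] There are disjoint complete sets $B_1,\ldots,B_p$ such that all but at most $Ct$ blocks lie within one of these sets, and $\big||B_j\cap V_i|-n/p\big|\le C\sqrt t$ for all $i,j$. Here $C$ depends only on $k$.
\item[(ii)] If $\varepsilon>0$, $n\ge n_0(k,\varepsilon)$ and $t\le(2-\varepsilon)n/p$, then $M$ is split.
\end{enumerate}
Moreover, for all large $n$ there is a $k$-MOPLS($n$) with $t=2n/p+O(1)$ that is not split.
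\end{theorem}

\begin{theorem}\label{th:spec}
For each $k\ge2$ there is an odd integer $c_k$ such that, for all large $n$, a $k$-MOPLS($n$) with $F$ filled cells exists if and only if
\begin{enumerate}
\item[(a)] $S_k(n)\le F\le n^2$ and $F\ne n^2-1$, and
\item[(b)] $F-S_k(n)$ is not an odd number less than $c_k$.
\end{enumerate}
This integer satisfies $k/2+1<c_k\le2k+1$, and $c_k\le k+1$ when $k$ is even. In particular, $c_2=3$ and $c_4=5$.
\end{theorem}

Our starting point is the lower bound.

\begin{lemma}\label{lem:greedy}
A $k$-MOPLS($n$) has $F\ge S_k(n)$. If $F=n^2/p+t$, then every frequency is at least $s-\sqrt t$.
\end{lemma}
\begin{proof}
Form a \emph{greedy sequence} $v_1,\ldots,v_h$ by repeatedly choosing a point of least frequency among those that keep the set independent, until no point is available. By maximality $h\le p$, so some group $V_i$ is missed, and each of its points is adjacent to a term of the sequence. Let $W_j$ consist of those points of $V_i$ whose first neighbour in the sequence is $v_j$. Put $x_j=|W_j|$, with $x_j=0$ for $h<j\le p$. Then $\sum x_j=n$, and $x_j\le f(v_j)$ for $j\le h$. Each point of $W_j$ was available when $v_j$ was chosen, and so has frequency at least $f(v_j)$. Hence
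\begin{equation}\label{eq:greedy}
F\ge\sum_{j=1}^h x_jf(v_j)\ge\sum_{j=1}^p x_j^2=\frac{n^2}{p}+\sum_{j=1}^p(x_j-s)^2.
\end{equation}
This gives $F\ge S_k(n)$, and the least frequency is $f(v_1)\ge x_1\ge s-\sqrt t$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:min}}]
It remains to find the structure of $M$ when $F=S_k(n)$. For any greedy sequence, equality holds throughout (\ref{eq:greedy}), and the $x_j$ are the positive integers $\mu_j$ in some order. So $h=p$, $W_j=N_i(v_j)$, and every point of $W_j$ has frequency $f(v_j)=x_j$. Frequencies do not decrease along a greedy sequence, so $f(v_j)=\mu_j$.

Conversely, every independent sequence $v_1,\ldots,v_p$ with $f(v_j)=\mu_j$ is greedy. Indeed, if $v_1,\ldots,v_{j-1}$ begins a greedy sequence, then the least frequency available at the next step is $\mu_j$, so $v_j$ may be chosen.

This gives an exchange rule. Each point of the missed group is adjacent to exactly one term of a greedy sequence, has the same frequency as that term, and may replace it to give another greedy sequence. Every term can be replaced in this way, since $W_j\ne\emptyset$. So we can vacate any chosen group without disturbing the terms in the other groups.

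Let $u,v$ be non-adjacent points in different groups, and let $V_i$ be a third group. Starting from any greedy sequence, vacate the group of $u$ and bring in $u$. Then vacate the group of $v$ and bring in $v$, which does not displace $u$. Finally vacate $V_i$. The resulting sequence shows that $N_i(u)\cap N_i(v)=\emptyset$. Hence two points in different groups with a common neighbour are adjacent.

It follows that each connected component of the adjacency graph is complete. Otherwise, a shortest path joining two non-adjacent points from different groups alternates between two groups and has at least four points, say $y_0,y_1,y_2,y_3,\ldots$. The block through $y_1y_2$ has a point in a third group. That point is adjacent to both $y_0$ and $y_3$, which shortens the path.

No frequency is zero, and each point has equally many neighbours in all other groups. So each component meets the groups equally and carries a $k$-OLS. There are at most $p$ components, since $r$ of them would provide an independent set of $r$ points. Their orders have sum $n$ and sum of squares $S_k(n)$, and are therefore $\mu_1,\ldots,\mu_p$.
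\end{proof}

\bigskip
\noindent\textbf{Arrays close to the minimum}

\begin{proof}[\textbf{Proof of Theorem \ref{th:stab}}]
If (i) is false, take a counterexample for each $C=1,2,\ldots$. By Theorem \ref{th:min} it has $t>0$, and so $t\ge1/p$. Since the choice $B_1=\cdots=B_p=\emptyset$ fails, it also has $n^2>Ct$. Thus we have a sequence of counterexamples with $n\to\infty$ and $t=o(n^2)$. If (ii) is false for some $\varepsilon$, we again have such a sequence. We work along the sequence, with $n$ large. All estimates are uniform over the points concerned, and ``almost all'' means all but $o(n)$.

\medskip
\noindent\emph{Step 1: an approximate partition.}
Every frequency is at least $s-\sqrt t$, and the mean frequency is $s+t/n$. So almost all points have frequency $s+o(n)$; call these \emph{typical}. An independent set of fewer than $p$ typical points has at most $n-s+o(n)$ neighbours in any group, so it can be extended by a typical point from any group that it misses.

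In particular, two non-adjacent typical points $u,v$ from different groups lie in an independent set of $p$ typical points that misses any prescribed third group $V_i$. By maximality the $p$ neighbourhoods cover $V_i$, and their sizes sum to $n+o(n)$. Hence
\begin{equation}\label{eq:disj}
|N_i(u)\cap N_i(v)|=o(n).
\end{equation}

Choose independent typical points $u_j\in V_j$ for $j\in[p]$. By (\ref{eq:disj}) there are disjoint sets $U_{rj}\subseteq N_r(u_j)$ of size $s+o(n)$.

Now let $i\le p$, and let $u$ be any typical point outside $V_i\cup V_r$. By (\ref{eq:disj}), only $o(n^2)$ edges join $N_i(u)$ to $V_r\setminus N_r(u)$. So almost all $v\in N_i(u)$ are typical and have $|N_r(v)\triangle N_r(u)|=o(n)$. Apply this with $u=u_j$ for each $i\ne j$, and then apply it with $i=j$ and with $u$ one of the points just obtained. For all $i,j\in[p]$ we get a set $U_{ij}\subseteq V_i$ of at least $s-o(n)$ typical points $v$, each having $|N_r(v)\triangle U_{rj}|=o(n)$. For fixed $i$ these sets are disjoint, so each has size $s+o(n)$.

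For distinct $i,i'\le p$, every point of $U_{ij}$ is adjacent to every point of $U_{i'j}$, by (\ref{eq:disj}). Consequently, for any distinct $i,i'\in[r]$, the $p$ pairs $(U_{ij},U_{i'j})$ account for $ps^2-o(n^2)$ of the $F$ edges between $V_i$ and $V_{i'}$. So if $R$ is the total number of edges joining sets $U_{ij}$ and $U_{i'j'}$ with $j\ne j'$, then $R=o(n^2)$.

\medskip
\noindent\emph{Step 2: a covering property.}
Let $X$ be an independent set of one or two points, put $d=r-|X|$, and let $J_0$ be a $d$-subset of $[p]$. We claim that there are a non-empty set $I$ of indices of groups missed by $X$ and a non-empty set $J\subseteq J_0$, with $|I|+|J|=d+1$, such that almost all points of $U_{ij}$ have a neighbour in $X$ whenever $i\in I$ and $j\in J$.

To see this, form a $d\times d$ array indexed by the missed groups and by $J_0$. Mark cell $(i,j)$ if more than $\sqrt R$ points of $U_{ij}$ have no neighbour in $X$. Suppose that the marked cells contain a transversal, and choose one such point at random for each of its cells. The expected number of edges among the chosen points is less than 1. So some choice extends $X$ to an independent set of $r$ points, which is impossible. By the Frobenius--K\"onig theorem there is an unmarked subarray $I\times J$ with $|I|+|J|=d+1$, as claimed.

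\medskip
\noindent\emph{Step 3: the complete sets.}
For each point $v$, fix sets $I(v),J(v)$ given by Step 2 with $X=\{v\}$ and $J_0=[p]$. Then
\begin{equation}\label{eq:J}
f(v)\ge|J(v)|s-o(n).
\end{equation}
If $J(v)=\{j\}$, then $v$ is adjacent to almost all of $U_{ij}$ for every group $V_i$ other than its own. Call $v$ \emph{light} if $f(v)\le4s/3$, and \emph{heavy} otherwise. There are $o(n)$ heavy points, and each light point has $|J(v)|=1$.

Let $B_j$ be the set of light points with $J(v)=\{j\}$, and put $B_{ij}=B_j\cap V_i$. A light point of $U_{ij}\setminus B_j$ lies on at least $s-o(n)$ of the $R$ edges counted above. So almost all of $U_{ij}$ lies in $B_j$, and therefore $|B_{ij}\triangle U_{ij}|=o(n)$.

Two points $u,v\in B_j$ from different groups have between them at most $2s/3+o(n)$ neighbours in any set $U_{ij'}$ with $j'\ne j$. If they were not adjacent, this would contradict Step 2 with $X=\{u,v\}$ and $J_0=[p]\setminus\{j\}$. So $B_j$ is complete.

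\medskip
\noindent\emph{Step 4: proof of (i).}
Write $|B_{ij}|=a_{ij}=s+\alpha_{ij}$, so that $\alpha_{ij}=o(n)$. Let $z$ be the number of heavy points, so that $\sum_{i,j}\alpha_{ij}=-z$. Let $Q$ be the number of edges not lying within any $B_j$. Counting all edges gives $\binom r2F=Q+\sum_{i<i'}\sum_ja_{ij}a_{i'j}$, that is,
\begin{equation}\label{eq:count}
\binom r2t=Q-psz+\frac p2\sum_{i,j}\alpha_{ij}^2-\frac12\sum_{i<i'}\sum_j(\alpha_{ij}-\alpha_{i'j})^2.
\end{equation}
The edges at heavy points show that $Q\ge\frac43psz-z^2$, so $psz\le(\frac34+o(1))Q$.

To bound the last sum, take distinct $h,i,i'$. Each point of $B_{hj}$ has equally many neighbours in $V_i$ and $V_{i'}$, so it lies on at least $|a_{ij}-a_{i'j}|$ of the $Q$ edges. Hence $\alpha_{ij}-\alpha_{i'j}=O(Q/n)$. This difference is also $o(n)$, so its square is at most $o(1)Q$. Equation (\ref{eq:count}) now gives
\[\binom r2t\ge\left(\frac14-o(1)\right)Q+\frac p2\sum_{i,j}\alpha_{ij}^2.\]
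Thus $Q=O(t)$ and $\alpha_{ij}=O(\sqrt t)$. Each block not lying within any $B_j$ contains one of the $Q$ edges, so there are at most $Q$ such blocks. This proves (i).

\medskip
\noindent\emph{Step 5: proof of (ii).}
Now suppose that $t\le(2-\varepsilon)s$. By Step 4, $z=O(1)$ and $\alpha_{ij}-\alpha_{i'j}=O(1)$. Add to $B_j$ each heavy point with $J(v)=\{j\}$. If $p=2$, any remaining point has frequency $n-o(n)$ by (\ref{eq:J}), and we add it to $B_1$. From now on $B_j,B_{ij},a_{ij},\alpha_{ij}$ refer to the enlarged sets. Each $B_j$ falls short of being complete by only $o(n)$ edges. Also we still have $\alpha_{ij}-\alpha_{i'j}=O(1)$, and so $\alpha_{ij}\alpha_{i'j}\ge-O(1)$.

Let $Z$ be the set of points lying in no $B_j$. Each has frequency at least $2s-o(n)$. Call an edge \emph{crossing} if it joins two different sets $B_j$, and let $e_{ii'}$ be the number of crossing edges between $V_i$ and $V_{i'}$. We have
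\[\sum_ja_{ij}a_{i'j}\ge ps^2-s|Z\cap(V_i\cup V_{i'})|-O(1).\]
So counting the $F$ edges between these two groups gives
\begin{equation}\label{eq:pair}
e_{ii'}+\sum_{v\in Z\cap(V_i\cup V_{i'})}(f(v)-s)\le(2-\varepsilon)s+o(n).
\end{equation}
We will use the following consequence three times.
\begin{quote}
$(*)$ If $V_i$ and $V_{i'}$ are distinct groups missing $Z$, then there is no $j$ for which almost all points of $B_{ij}\cup B_{i'j}$ have frequency greater than $\max(a_{ij},a_{i'j})$.
\end{quote}
Indeed, each such point lies on a crossing edge between $V_i$ and $V_{i'}$. A crossing edge has at most one end in $B_j$, so we would have $e_{ii'}\ge2s-o(n)$.

First we show that $Z$ is empty. Inequality (\ref{eq:pair}) gives $|Z|\le1$, so suppose that $Z=\{x\}$ with $x\in V_1$. Then $p\ge3$. By (\ref{eq:J}) and (\ref{eq:pair}) we have $|J(x)|=2$, and so $|I(x)|=p-1\ge2$. We may assume that $2,3\in I(x)$. Also (\ref{eq:pair}) gives $e_{12},e_{13}\le(1-\varepsilon)s+o(n)$.

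If $a_{2j}<a_{3j}$ for some $j$, then almost all points of $B_{1j}$ have a crossing edge to $V_2$, contradicting the bound on $e_{12}$. By symmetry, $a_{2j}=a_{3j}$ for all $j$. Put $d_j=a_{1j}+1$ for $j\in J(x)$, and $d_j=a_{1j}$ otherwise. Almost all points of $B_{2j}\cup B_{3j}$ have at least $d_j$ neighbours in $V_1$. But $\sum d_j=n+1$, so $d_j>a_{2j}=a_{3j}$ for some $j$. This contradicts $(*)$, and hence $Z=\emptyset$.

Next put $a_j=\max_ia_{ij}$. If $a_{ij}<a_j$ and $a_{i'j}<a_j$ with $i\ne i'$, then almost all points of $B_{ij}\cup B_{i'j}$ have at least $a_j$ neighbours in a third group, contrary to $(*)$. So for each $j$ at most one $i$ has $a_{ij}<a_j$. Since $r>p$, some $i$ has $a_{ij}=a_j$ for every $j$. Therefore $\sum a_j=n$, which forces $a_{ij}=a_j$ for all $i$ and $j$.

It remains to show that each $B_j$ is complete. If not, we may assume that $u\in B_{11}$ and $v\in B_{21}$ are not adjacent. Step 2, with $X=\{u,v\}$ and $J_0=[p]\setminus\{1\}$, gives sets $I\subseteq\{3,\ldots,r\}$ and $J$ with $|I|+|J|=p$. For $i\in I$ and $j\in J$, almost all points of $B_{ij}$ are adjacent to $u$ or $v$ as well as to the whole of $B_{1j}\cup B_{2j}$. They therefore have frequency greater than $a_j$, and each has a crossing edge to $V_1$. So $|I|=1$ by $(*)$, and $|J|=1$ by (\ref{eq:pair}).

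This leaves only the case $p=2$, with at least $s-o(n)$ edges between $B_{32}$ and $B_{11}$. Here the crossing edges run between consecutive sets of the cycle
\[B_{32},\ B_{11},\ B_{22},\ B_{31},\ B_{12},\ B_{21}.\]
Each $B_{ij}$ sends equally many edges to the two other groups, and in each case $a_j^2-o(n)$ of them are not crossing. So the six numbers of crossing edges around the cycle agree to within $o(n)$. Thus $e_{13}\ge2s-o(n)$, contradicting (\ref{eq:pair}). This proves (ii).

\medskip
\noindent\emph{Step 6: an array that is not split.}
Take a diagonal $k$-MOPLS($n+1$) with $S_k(n+1)$ blocks and classes $B_1,\ldots,B_p$. Delete one block of $B_1$, together with its points in $V_2,\ldots,V_r$. Also delete one point of $B_2\cap V_1$. Each remaining block has at most one vacancy, and each group has at most $s+1$ vacancies.

Fill the vacancies one at a time, using points of $B_2$ for blocks from $B_1$ and points of $B_1$ for blocks from $B_2$. On each occasion choose a point of the appropriate group that has been chosen at most once before and is not adjacent to any point of the block. Every point then has fewer than $3r$ neighbours outside its own set $B_j$ throughout the process. So at most $3r^2+(s+1)/2$ of at least $s-1$ candidates are excluded, and the choices can be made.

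The result is a $k$-OPLS($n$) with $S_k(n+1)-1=n^2/p+2s+O(1)$ blocks. It is maximal because the reduced sets $B_j$ are complete and partition the points. Suppose that it is split. The squares of the class orders sum to at most $F$, so each order is $s+O(\sqrt n)$. If a class contains a point of $B_j\cap V_1$, then all but $3r$ of its points outside $V_1$ lie in $B_j$. Every point of the class then has more than $3r$ neighbours in $B_j$, and so belongs to $B_j$. Hence the classes are the sets $B_j$. But $B_1$ has more points in $V_1$ than in $V_2$, a contradiction.
\end{proof}

\bigskip
\noindent\textbf{The possible numbers of filled cells}

In this part we assume that $k\ge2$, and we regard the classes of a split array as colours. A \emph{patch} is a finite non-empty set of blocks, any two sharing at most one point, whose points are coloured from $[p]$ so that no block is monochromatic and the graph $L_j$ of edges within colour $j$ is divisible for every $j$. By divisibility, $L_j$ has the same number $\ell_j$ of edges between any two groups. The \emph{surplus} of a patch with $b$ blocks is $q=b-\sum\ell_j$. Surpluses add under disjoint union.

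In a split array that is not diagonal, the blocks that are not monochromatic form a patch. There are $a_j^2-\ell_j$ further blocks of colour $j$, so
\begin{equation}\label{eq:surplus}
F=a_1^2+\cdots+a_p^2+q.
\end{equation}
For a diagonal array this holds with $q=0$. Conversely, suppose that a patch is given and that $a_1,\ldots,a_p$ are all sufficiently large. Applying Theorem \ref{th:dec} to each $L_j$ extends the patch to a split array with these class orders, and (\ref{eq:surplus}) gives its size.

\begin{lemma}\label{lem:patch}
Every patch has surplus greater than $r/2$. There are patches with surpluses $k+1$, $2k$ and $2k+1$.
\end{lemma}
\begin{proof}
Consider a patch with $b$ blocks, and count frequencies within the patch. Let $\ell(v)$ be the number of neighbours of $v$ having its own colour in any one other group. Each point has a neighbour of a different colour, so $f(v)>\ell(v)$. Since $f(v)-\ell(v)$ sums to $q$ over a group, the patch has at most $q$ points in each group. Counting ordered pairs of intersecting blocks and using convexity gives
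\[b(b-1)\ge\sum_vf(v)(f(v)-1)\ge r\left(\frac{b^2}q-b\right),\]
so that $q\ge rb/(b+r-1)$.

It now suffices to show that $b\ge r$, which we do as in the proof of Fisher's inequality. Since $r>p$, some colour $j$ has $\ell_j\ge1$. For each $i$, take the indicator vector in $\mathbb R^b$ of the blocks whose point in $V_i$ has colour $j$. Any two of these $r$ vectors have inner product $\ell_j$, and each has squared length greater than $\ell_j$. Their Gram matrix is therefore positive definite, and $b\ge r$.

For the examples we list sets of points of colour 1, each of size between 2 and $r-1$. Each set is to be extended to a block by at most $p-1$ new points, which are used in no other block and receive distinct colours other than 1. Below, $x_i$ and $y_i$ are distinct points of $V_i$.
\begin{enumerate}
\item Take $\{x_2,\ldots,x_r\}$ and the pairs $\{x_1,x_i\}$ for $i\ge2$. Here $b=r$ and $\ell_1=1$, so $q=k+1$.
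\item Take $\{x_3,\ldots,x_r\}$ and all pairs from $\{x_1,\ldots,x_r\}$ that contain $x_1$ or $x_2$. Here $b=2r-2$ and $\ell_1=1$, so $q=2k+1$.
\item Take $\{x_1,x_3,x_4,\ldots,x_r\}$, $\{x_1,y_2,y_4,\ldots,y_r\}$, $\{x_1,x_2,y_3\}$, $\{y_2,x_3\}$, and the pairs $\{x_2,x_i\}$ and $\{y_3,y_i\}$ for $i\ge4$. In $L_1$, the point $x_1$ has two neighbours in each other group and every other point has one. Here $b=2r-2$ and $\ell_1=2$, so $q=2k$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:squares}
If $0\le m\le p-2$, then there are integers $a_1,\ldots,a_p$, with $|a_j-\mu_j|\le2$, whose sum is $n$ and whose sum of squares is $S_k(n)+2m$.
\end{lemma}
\begin{proof}
The replacements
\begin{gather*}
(x,x)\to(x-1,x+1),\qquad(x,x+1)\to(x-1,x+2),\\
(x,x,x)\to(x-1,x-1,x+2)
\end{gather*}
preserve the sum and raise the sum of squares by 2, 4 and 6 respectively. We show by induction that disjoint replacements among any $m+2$ of the $\mu_j$ can raise it by $2m$. This is trivial for $m=0$, and for $m=1$ two of the three numbers are equal. Let $m\ge2$. If two of the numbers differ, use the second replacement and induction. If all are equal, use the first replacement twice when $m=2$, and use the third replacement and induction when $m\ge3$.
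\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:spec}}]
Define $c_k$ to be the least odd surplus of a patch. Lemma \ref{lem:patch} gives the stated bounds on $c_k$. Write $S=S_k(n)$.

We first show that the conditions are necessary. Lemma \ref{lem:greedy} gives $F\ge S$. If $F=n^2-1$, then each group has just one point of frequency less than $n$. There is a non-adjacent pair between any two groups, so these $r$ points are independent and the array is not maximal. If $F-S<c_k$, then the array is split by Theorem \ref{th:stab}. In (\ref{eq:surplus}) we have $\sum a_j^2\ge S$ and $\sum a_j^2\equiv n\equiv S\pmod2$. So $q<c_k$, whence $q$ is even, and so is $F-S$.

Now suppose that $F$ satisfies (a) and (b). The value $F=n^2$ is given by a $k$-OLS($n$). There are two other cases.

\medskip
\noindent\textbf{The case $F<S+4k^2$}

By (b) we may write $F-S=2m+q$, where $0\le m\le k-1$ and either $q$ or $q-c_k$ is a non-negative multiple of $2k$. Then $q$ is zero or is the surplus of a patch, and only finitely many values of $q$ arise. For large $n$, take the orders $a_j$ from Lemma \ref{lem:squares} and use (\ref{eq:surplus}).

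\medskip
\noindent\textbf{The case $S+4k^2\le F\le n^2-2$}

Fix $a$, depending only on $k$, so large that a $k$-OLS exists for every order at least $a$, and put $w=pa$. By increasing $a$ if necessary, we can also obtain split arrays of order $w$, with all classes of order $a$, having each of the sizes
\begin{equation}\label{eq:ingr}
pa^2+2k,\qquad pa^2+2k+1,\qquad w^2-3,\qquad w^2-2.
\end{equation}
The first two come from Lemma \ref{lem:patch} and (\ref{eq:surplus}). For size $w^2-g$ with $g\in\{2,3\}$, choose a point $x_{ij}\in V_i$ of colour $j$ for all $i\in[r]$ and $j\in[g]$. Let $L$ have the edges $x_{ij}x_{i',j+1}$ for $i<i'$, with $j+1$ taken modulo $g$. Then $L$ is divisible, has $g$ edges between any two groups, and has no monochromatic edge. So Theorem \ref{th:dec} supplies the array.

Write $n=wm+u$ with $w\le u<2w$. For large $n$ there is a TD$(r+1,m)$, with groups $G_1,\ldots,G_{r+1}$ say. Choose $U\subseteq G_{r+1}$ with $|U|=u$, and take
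\[V_i=(G_i\times[w])\cup(U\times\{i\})\qquad(i\in[r]).\]
Colour each of $[w]$ and $U$ as evenly as possible with $p$ colours, and let the points of $V_i$ inherit these colours.

Each block $T$ of the transversal design determines a \emph{slot}. This consists of the sets $(T\cap G_i)\times[w]$ for $i\in[r]$, together with $\{x\}\times[r]$ if $T$ contains a point $x\in U$. The $m^2-um$ slots for which $T$ misses $U$ are \emph{plain}. We take $U\times[r]$ as one further slot. Every slot has order less than $2w$, and each of its colour classes has order at least $a$.

A slot may be filled \emph{low}, with a $k$-OLS on each colour class, or \emph{high}, with one $k$-OLS on the whole slot. When the slot comes from a block through $x\in U$, we label the filling so that $\{x\}\times[r]$ is a block, and then omit that block. A pair of points from different groups lies in exactly one slot unless both are in $U\times[r]$, and in that event only the further slot can cover the pair. So every choice of fillings gives a split $k$-MOPLS($n$). This remains true if some plain slots are filled with the arrays of (\ref{eq:ingr}) instead.

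With all slots low the size is $S$, and with all slots high it is $n^2$. Changing the slots from low to high one at a time gives sizes $S=F_0<F_1<\cdots$, ending at $n^2$, with consecutive differences less than $4w^2$. Let $h$ be the last index with $F_h\le F-4k^2$, and let $h'$ be the first with $F_{h'}\ge F+2$. Then $h<h'$.

Suppose that at least half of the plain slots are low at stage $h$. The number $F-F_h$ lies between $4k^2$ and $4k^2+4w^2$, so it is a sum of boundedly many terms equal to $2k$ or $2k+1$. For each term, refill one low plain slot with the corresponding array from (\ref{eq:ingr}). There are enough such slots when $n$ is large, and the resulting size is $F$.

Otherwise at least half of the plain slots are high at stage $h$, and hence at stage $h'$. The number $F_{h'}-F$ lies between 2 and $4w^2+2$, so it is a sum of boundedly many terms equal to 2 or 3. Refilling one high plain slot for each term again gives size $F$.
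\end{proof}

\bigskip
\noindent\textbf{Further consequences}

For pairs of squares, the case considered in \cite{DGY1}, Theorem \ref{th:spec} reads as follows.

\begin{cor}
For all large $n$, a $2$-MOPLS($n$) with $F$ filled cells exists if and only if
\[\lceil n^2/3\rceil\le F\le n^2\quad\mbox{and}\quad F\notin\{\lceil n^2/3\rceil+1,\ n^2-1\}.\]
\end{cor}

Equivalently, these are the sizes of the $n$-ary codes of length 4 with minimum distance 3 and covering radius 2.

For single squares, Horak and Rosa \cite{HR} found a parity restriction on $F$ just above the minimum. Theorem \ref{th:stab} shows that it persists for almost $n$ consecutive values.

\begin{cor}
Let $\varepsilon>0$ and let $n$ be sufficiently large. If a maximal partial Latin square of order $n$ has $F\le n^2/2+(1-\varepsilon)n$ filled cells, then $F\equiv n\pmod2$.
\end{cor}
\begin{proof}
The square is split, and each block has either no edges or two edges between the two classes. So $3F-3(a_1^2+a_2^2)$ is even, where $a_1+a_2=n$.
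\end{proof}

\section{Concluding Remarks}
Theorem \ref{th:min} applies to all $n\ge k+1$, and Theorem \ref{th:stab}(i) applies to all $n$. Theorems \ref{th:stab}(ii) and \ref{th:spec} need $n$ to be large, and we have not obtained explicit thresholds. Some restriction is unavoidable in Theorem \ref{th:spec}. For example, there is no 2-OLS(6), so Theorem \ref{th:min} shows that the size $\lceil n^2/3\rceil$ is not attained when $k=2$ and $16\le n\le20$.

We have determined $c_k$ only for $k=2$ and $k=4$. For any other $k\ge3$ and large $n$, fewer than $k$ values of $F$ remain undecided. Deciding them amounts to finding the least odd surplus of a patch, a question that does not involve $n$. We know of no patch with surplus less than $k+1$. If there is none, then $c_k=k+1$ for every even $k$.

\end{document}
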